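# A short proof of the restricted isometry property for structured measurements and redundant dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krahmer, Needell and Ward proved that about $\delta^{-2}k\log^3k\,\log N$ random rows of an orthonormal system form a restricted isometry on signals that are sparse in an incoherent Parseval frame. Here $k$ is an effective sparsity. We give a short, self-contained proof that also improves $\log^3k$ to $\log^2k$. The only probabilistic tools are a scalar Chernoff bound and a union bound. The main step writes the square of a mean *exactly* as a sum of expectations of bounded statistics, so there is no approximation error to control.

## 1. Introduction

### The theorem

We use the setting of [KNW].

- $D\in\mathbb C^{n\times N}$ is a Parseval frame, meaning $DD^*=I$. Its columns are $d_1,\dots,d_N$.
- The row vectors $r_1,\dots,r_n$ form an orthonormal system for a probability measure $\nu$ on $[n]$, meaning $\sum_i\nu_i\,r_i^*r_i=I$.
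- The weights $\omega_j\ge1$ satisfy $|r_id_j|\le\omega_j$ for all $i,j$.
- $\Phi$ is the matrix with rows $m^{-1/2}r_{\xi_1},\dots,m^{-1/2}r_{\xi_m}$, where $\xi_1,\dots,\xi_m$ are independent with law $\nu$.

Write $\|x\|_{\omega,1}=\sum_j\omega_j|x_j|$ and $\|x\|_{\omega,0}=\sum_{j:\,x_j\ne0}\omega_j^2$. For a sparsity level $s<N$, the *localization factor* is
$$
\eta=\sup\big\{s^{-1/2}\|D^*Dx\|_{\omega,1}:\ \|Dx\|_2=1,\ \|x\|_{\omega,0}\le s\big\}.
$$

Let $\delta,\gamma\in(0,1)$ and put $k=s\eta^2$. The main theorem of Krahmer, Needell and Ward [KNW, Theorem 3.1] says that if
$$
m\ge C\delta^{-2}k\,\max\{\log^3k\,\log N,\ \log(1/\gamma)\},\tag{1}
$$
then with probability at least $1-\gamma$,
$$
(1-\delta)\|u\|_2^2\le\|\Phi u\|_2^2\le(1+\delta)\|u\|_2^2\tag{2}
$$
for all $u=Dx$ with $\|x\|_{\omega,0}\le s$. As usual, $\log k$ in (1) is read as $\max\{1,\log k\}$. Section 5 shows that the statement is false without such a convention.

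We prove the following stronger result.

**Theorem 1.** *Let $k\ge1$ be real, let $L=\lceil\log_2(2k)\rceil$, and let $\delta,\gamma\in(0,1)$. Suppose that*
$$
m\ge744\,\delta^{-2}k\,\big(64L^2\log(8N)+\log(1/\gamma)\big).\tag{3}
$$
*Then with probability at least $1-\gamma$, (2) holds for every $u\in\mathbb C^n$ with $\|D^*u\|_{\omega,1}\le\sqrt k\,\|u\|_2$.*

This contains the theorem of [KNW]. We may assume that some $u=Dx$ with $\|x\|_{\omega,0}\le s$ is nonzero, and then $N>s\ge1$. By the definition of $\eta$, every such $u$ satisfies $\|D^*u\|_{\omega,1}\le\sqrt k\|u\|_2$ with $k=s\eta^2$. We have $k\ge1$ because $\|D^*u\|_{\omega,1}\ge\|D^*u\|_2=\|u\|_2$. Finally, $L\le4\max\{1,\log k\}$ and $\log(8N)\le4\log N$, so (1) implies (3) for a suitable absolute constant $C$.

### Earlier results and proofs

Bounds of this kind begin with Candès and Tao [CT] and Rudelson and Vershynin [RV]. The table lists the main later arguments, omitting constants and failure probabilities. For papers without a dictionary, $k$ is the sparsity and the system is bounded by a constant.

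| Source | Number of rows | Ingredients |
|---|---|---|
| Cheraghchi–Guruswami–Velingker [CGV], extended to weights in [RW] and to frames in [KNW] | $\delta^{-2}k\log^3k\,\log N$ | In [KNW]: symmetrization, Dudley's integral, Hölder's inequality with a tuned exponent, two covering estimates, Khintchine's inequality, Talagrand–Bousquet concentration |
| Haviv–Regev [HR], following Bourgain [B] | $\delta^{-2}\log^2(1/\delta)\,k\log^2(k/\delta)\log N$ | Maurey nets, level sets, exceptional coordinates, a doubly indexed decomposition (their simpler argument gives $\delta^{-4}$) |
| Brugiapaglia–Dirksen–Jung–Rauhut [BDJR], for subsets of an $\ell_1$ ball | $\delta^{-2}k\log^2(k/\delta)\log N$ | Symmetrization, a generic-chaining version of [B, HR], Talagrand–Bousquet concentration |
| Burstein–Iosevich–Krause [BIK], for orthogonal matrices with entries of equal modulus | $\delta^{-5}k\log(2k/\delta)\log(2eN/k)$ | Entropic mirror descent, encoding and counting of correction records, a second independent sample |
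| **This paper** | $\delta^{-2}k\log^2k\,\log N$ | One identity, a Chernoff bound, a union bound |

For fixed $\delta$, the bound of [BIK] is smaller than ours. It matches the lower bound of [BLLMR] for Walsh matrices in the range where that bound applies, and we do not recover it. The authors of [BIK] also remark that their $\delta^{-5}$ can be improved to $\delta^{-2}\log(2/\delta)$.

The bounds of [HR], [BDJR] and [BIK] all grow faster than $\delta^{-2}$ as $\delta\to0$, so none of them, as stated, gives (1) for all $\delta$. The theorem of [BDJR] does give it when $\delta\ge k^{-O(1)}$, by the reduction in Section 4.

### What is new

The arguments above approximate each signal by members of finite families and then control the error. Lemma 3 below replaces approximation by an exact identity that does not involve $\delta$. The theorem then follows by averaging finitely many Chernoff bounds. We still use dyadic scales, but we need no nets, exceptional sets, symmetrization, or concentration inequality for suprema.

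To my knowledge, both this proof and the bound (3), which has $\log^2k$ and no factor $\log(1/\delta)$, are new.

Several ingredients are borrowed:

- Sampling atoms from a convex combination is Maurey's method [P].
- Averaging a union bound over such samples appears in the margin bounds of Schapire, Freund, Bartlett and Lee [SFBL].
- Using about $2^\ell$ atoms for squared amplitudes of size $2^{-\ell}$ follows [B, HR].
- The statistic $U$ below is a U-statistic [H].
- Comparing a statistic with the average of its half-sample versions is familiar from the jackknife and from antithetic multilevel Monte Carlo [G].

The proof uses no result from these papers.

## 2. Two lemmas

The first lemma is a standard form of the Chernoff bound.

**Lemma 2.** *Let $Y_1,\dots,Y_m$ be independent copies of a real random variable $Y$ with $|Y|\le B$. Let $0<\lambda\le1$ and $\rho>0$. With probability at least $1-2e^{-\rho}$,*
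$$
\Big|\frac1m\sum_iY_i-\mathbb EY\Big|\le\lambda\,\mathbb E|Y|+\frac{B\rho}{\lambda m}.
$$

*Proof.* Since $e^x\le1+x+x^2$ for $|x|\le1$, and $Y^2\le B|Y|$, we have
$$
\mathbb Ee^{\pm\lambda Y/B}\le\exp\big(\tfrac\lambda B(\pm\mathbb EY+\lambda\mathbb E|Y|)\big).
$$
So $\exp\big(\frac\lambda B\sum_i[\pm(Y_i-\mathbb EY)-\lambda\mathbb E|Y|]\big)$ has mean at most $1$ for each sign. By Markov's inequality, it exceeds $e^\rho$ with probability at most $e^{-\rho}$. ∎

The second lemma is the identity. Let $\mathbb D$ be the closed unit disc in $\mathbb C$.

**Lemma 3.** *Fix an integer $L\ge1$ and put $t_\ell=64L\,2^\ell$. There are continuous functions $b_\ell:\mathbb D^{t_\ell}\to\mathbb R$, for $1\le\ell\le L$, with $|b_\ell|\le3\cdot2^{-\ell}$ and the following property. If $Z_1,Z_2,\dots$ are i.i.d. in $\mathbb D$ with mean $y$, and $b_\ell$ is evaluated at $(Z_1,\dots,Z_{t_\ell})$, then*
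$$
\sum_{\ell=1}^L\mathbb E\,b_\ell=|y|^2
\qquad\text{and}\qquad
\sum_{\ell=1}^L\mathbb E|b_\ell|\le24|y|^2+7\cdot2^{-L}.\tag{4}
$$

*Proof.* For $z\in\mathbb D^t$ with $t\ge2$, let $g=\frac1t\sum_iz_i$ and
$$
U(z)=\frac1{t(t-1)}\sum_{i\ne j}z_i\overline{z_j}=\frac{t^2|g|^2-\sum_i|z_i|^2}{t(t-1)}.
$$
By independence, $\mathbb E\,U(Z_1,\dots,Z_t)=|y|^2$. Since $t|g|^2\le\sum_i|z_i|^2\le t$,
$$
-\frac1{t-1}\le U(z)\le|g|^2\le1.\tag{5}
$$

For $z\in\mathbb D^{t_\ell}$, define
$$
c_\ell(z)=\min\{U(z),2^{-\ell}\}\quad(0\le\ell<L),\qquad c_L(z)=0,
$$
and
$$
b_\ell(z)=\operatorname*{avg}_S\,c_{\ell-1}(z_S)-c_\ell(z)\qquad(1\le\ell\le L).
$$
The average is over all $S\subset[t_\ell]$ of size $t_{\ell-1}=t_\ell/2$, and $z_S=(z_i)_{i\in S}$. By (5), $|c_\ell|\le2^{-\ell}$, so $|b_\ell|\le3\cdot2^{-\ell}$.

*The identity.* Each half-sample is again i.i.d., so $\mathbb Eb_\ell=\mathbb Ec_{\ell-1}-\mathbb Ec_\ell$. The sum telescopes to $\mathbb Ec_0$. This equals $|y|^2$, because $c_0=U$ by (5).

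*The inequality.* The levels with $2^{-\ell}<4|y|^2$ contribute at most $24|y|^2$, by summing the geometric series $3\cdot2^{-\ell}$. The level $\ell=L$ contributes at most $3\cdot2^{-L}$.

At the remaining levels the truncation is rarely active. To use this, put $v_\ell=U-c_\ell$. Every pair $i\ne j$ lies in equally many sets $S$, so $\operatorname{avg}_SU(z_S)=U(z)$. Hence
$$
b_\ell(z)=v_\ell(z)-\operatorname*{avg}_S\,v_{\ell-1}(z_S).\tag{6}
$$

Suppose that $0\le\ell<L$ and $4|y|^2\le2^{-\ell}$. By (5), $0\le v_\ell\le1$, and $v_\ell=0$ whenever $|g|\le2^{-\ell/2}$. Apply Lemma 2 to the real and imaginary parts of $Z_1,\dots,Z_{t_\ell}$, with
$$
B=1,\qquad\rho=2L,\qquad\lambda^2=\rho/t_\ell=2^{-\ell}/32.
$$
Except with probability at most $4e^{-2L}$, both parts of $g-y$ are at most $2\lambda$ in absolute value. In that case $|g|\le|y|+\sqrt8\,\lambda\le2^{-\ell/2}$. Therefore $\mathbb Ev_\ell\le4e^{-2L}$.

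For each remaining level $\ell$, this bound applies to both $\ell$ and $\ell-1$. So (6) gives $\mathbb E|b_\ell|\le8e^{-2L}$. These levels contribute at most $8Le^{-2L}\le4\cdot2^{-L}$ in total, since $L\le2^{L-1}$ and $e^2>4$. Adding the three contributions proves (4). ∎

## 3. Sampling a convex hull

Let $\xi_1,\dots,\xi_m$ be independent points of a probability space $(\Omega,P)$, each with law $P$. Write $Ph=\int h\,dP$ and $P_mh=\frac1m\sum_ih(\xi_i)$.

**Theorem 4.** *Let $a_1,\dots,a_M:\Omega\to\mathbb D$ be measurable. Fix an integer $L\ge1$ and $\lambda,\gamma\in(0,1)$, and put $H=64L^2\log(2M)+\log(1/\gamma)$. With probability at least $1-\gamma$, every $f\in\operatorname{conv}\{a_1,\dots,a_M\}$ satisfies*
$$
\big|P_m|f|^2-P|f|^2\big|\le\lambda\big(24P|f|^2+7\cdot2^{-L}\big)+\frac{3H}{\lambda m}.
$$

*Proof.* For $1\le\ell\le L$ and each word $w\in[M]^{t_\ell}$, define
$$
h_w(\xi)=b_\ell\big(a_{w_1}(\xi),\dots,a_{w_{t_\ell}}(\xi)\big).
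$$
Let $\rho_\ell=t_\ell\log(2M)+\log(1/\gamma)$. By Lemma 2 and a union bound,
$$
|P_mh_w-Ph_w|\le\lambda P|h_w|+\frac{3\cdot2^{-\ell}\rho_\ell}{\lambda m}
\quad\text{for all }\ell\text{ and all }w\in[M]^{t_\ell},\tag{7}
$$
except with probability at most $\sum_\ell2M^{t_\ell}e^{-\rho_\ell}=2\gamma\sum_\ell2^{-t_\ell}\le\gamma$.

Fix a sample for which (7) holds, and any convex combination $f=\sum_jp_ja_j$. Draw $J_1,J_2,\dots$ independently with law $p$, and let $W_\ell=(J_1,\dots,J_{t_\ell})$. For each fixed $\xi$, the variables $a_{J_i}(\xi)$ are i.i.d. in $\mathbb D$ with mean $f(\xi)$. So Lemma 3 gives, at every point of $\Omega$,
$$
\sum_\ell\mathbb E_Jh_{W_\ell}=|f|^2,
\qquad
\sum_\ell\mathbb E_J|h_{W_\ell}|\le24|f|^2+7\cdot2^{-L}.
$$
Here $\mathbb E_J$ is a finite weighted sum, so it commutes with $P$ and $P_m$. Averaging (7) and summing over $\ell$ yields
$$
\begin{aligned}
\big|P_m|f|^2-P|f|^2\big|
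&\le\sum_\ell\mathbb E_J\big|P_mh_{W_\ell}-Ph_{W_\ell}\big|\\
&\le\lambda\big(24P|f|^2+7\cdot2^{-L}\big)+\frac3{\lambda m}\sum_\ell2^{-\ell}\rho_\ell.
\end{aligned}
$$
Since $2^{-\ell}t_\ell=64L$ and $\sum_\ell2^{-\ell}\le1$, the last sum is at most $H$. ∎

## 4. Proof of Theorem 1

Take $(\Omega,P)=([n],\nu)$ and $\psi_j(\xi)=r_\xi d_j/\omega_j$, so that $|\psi_j|\le1$. Apply Theorem 4 to the $M=4N$ functions $\pm\psi_j,\ \pm\mathrm i\psi_j$, with $L=\lceil\log_2(2k)\rceil$ and $\lambda=\delta/62$. We work on the resulting event.

By homogeneity, it suffices to consider $u$ with $\|u\|_2=1$ and $\|D^*u\|_{\omega,1}\le\sqrt k$. Put $f(\xi)=r_\xi u/\sqrt{2k}$. Since $u=DD^*u$,
$$
f=\sum_j\alpha_j\psi_j,\qquad\text{where }\alpha_j=\frac{\omega_j(D^*u)_j}{\sqrt{2k}}.
$$
We have $\sum_j(|\operatorname{Re}\alpha_j|+|\operatorname{Im}\alpha_j|)\le\sqrt2\sum_j|\alpha_j|\le1$. The convex hull of our $4N$ functions contains $0$, so it also contains $f$.

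Now $P|f|^2=1/(2k)$ by orthonormality, $P_m|f|^2=\|\Phi u\|_2^2/(2k)$, and $2^{-L}\le1/(2k)$. Multiplying the conclusion of Theorem 4 by $2k$ gives
$$
\big|\|\Phi u\|_2^2-1\big|\le31\lambda+\frac{6kH}{\lambda m}=\frac\delta2+\frac{372\,kH}{\delta m}\le\delta.
$$
The last step is (3), which reads $m\ge744\,\delta^{-2}kH$. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**Recovery.** Theorem 1 covers a whole cone of vectors, so the usual null space argument gives recovery directly. Suppose $|r_id_j|\le K$ for all $i,j$, where $K\ge1$, and let $s$ be a positive integer. Apply Theorem 1 with $\omega_j=K$, $k=16K^2s$ and $\delta=1/2$.

Given data $y$ with $\|\Phi u-y\|_2\le\varepsilon$, let $u^\sharp$ minimize $\|D^*v\|_1$ subject to $\|\Phi v-y\|_2\le\varepsilon$. Let $S$ index the $s$ largest entries of $D^*u$ in modulus. Put $\sigma=\|(D^*u)_{S^c}\|_1$ and $h=u^\sharp-u$. Minimality and the triangle inequality give
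$$
\|D^*h\|_1\le2\|(D^*h)_S\|_1+2\sigma\le2\sqrt s\,\|h\|_2+2\sigma.
$$
If $\|h\|_2\ge\sigma/\sqrt s$, then $\|D^*h\|_{\omega,1}\le\sqrt k\|h\|_2$, so (2) gives $\|h\|_2\le\sqrt2\|\Phi h\|_2\le2\sqrt2\,\varepsilon$. In all cases,
$$
\|u^\sharp-u\|_2\le\max\{2\sqrt2\,\varepsilon,\ \sigma/\sqrt s\}.
$$
This gives the error bound of [KNW, Theorem 1.2], with a number of rows that does not involve $\eta$.

**The convention in (1).** If $\log^3k$ is allowed to tend to $0$ as $k\downarrow1$, then (1) is not sufficient. To see this, let $p$ be prime and give $\mathbb F_p^d\times\mathbb F_p^d$ the uniform measure. Set $n=N=p^{2d}$ and $D=I$. The functions
$$
\varphi_v(x,x')=\sqrt{\tfrac p{p-1}}\;\mathbf 1_{\{v\cdot x\ne0\}}\,e^{2\pi\mathrm i\,v\cdot x'/p},\qquad v\in\mathbb F_p^d\setminus\{0\},
$$
are orthonormal. Complete them to an orthonormal basis, and use this basis as the columns of the matrix with rows $r_i$. Give each $\varphi_v$ the weight $\sqrt{p/(p-1)}$, and every other column the weight $\sqrt n$.

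For $s=2$, the admissible nonempty supports are the singletons $\{v\}$, so $k=p/(p-1)$. Any $m=d-1$ sample points are all zeros of some $\varphi_v$, so (2) always fails. Yet $\log^3k\,\log N\le2d\log p/(p-1)^3$. Hence, for any fixed $C$, the literal form of (1) holds with $\delta=\gamma=1/2$ once $p$ and $d$ are large.
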